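\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rk}{rank}

\title{A Short Proof of the Topological Phase Transitions\\ of Preferential Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Siu's three theorems on the clique complexes of preferential attachment graphs. These theorems give the orders of magnitude of the Betti numbers of the finite complexes, the threshold for the homotopy-connectedness of the infinite complex, and the range in which its Betti numbers are infinite. Our main observation is that the homology of a link is controlled by the size of its 2-core, and that this size is bounded by a single convergent sum. All the estimates we need from the model follow from one identity for the degrees. One error term in the original statement at dimension 1 is false, and we correct it.
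\end{abstract}

\section{Introduction}

Preferential attachment graphs are a standard model of scale-free networks \cite{BA}. Nodes arrive one at a time, and each sends $m$ edges to earlier nodes, favoring those of high degree. The strength of this preference is measured by an exponent $x\in(0,1)$: node $t$ attaches to a fixed early node with probability of order $t^{-x}$. Filling in every clique with a simplex turns the graph into a simplicial complex, whose topology records the higher-order connectivity of the network.

Siu \cite{Siu} showed that, for $m$ large enough, this topology changes twice at each dimension $q\ge2$. The $q$-th Betti number of the infinite complex is finite when $x>\frac1{2q}$ and infinite when $\frac1{2q+2}<x\le\frac1{2q}$. When $x\le\frac1{2q+2}$, the complex is $q$-homotopy-connected. The same paper determines the growth of the Betti numbers of the finite complexes.

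\subsection{Highlights on our Proof}

The argument in \cite{Siu} uses the P\'olya urn representation of the graph \cite{BBCS}, uniform estimates for its weights, Barmak's connectivity theorem \cite{Barmak}, and the homological estimates of \cite{SSYH}. The last of these rest on a theorem about minimal cycles in relative homology and on the subgraph counting theorem of \cite{GS}.

We prove all three theorems from the definition of the model, and we assume none of these results. Two estimates suffice.
\begin{itemize}
\item If $k\le m$ and $kx\le1$, any $k$ nodes acquire common neighbors at rate at least of order $t^{-kx}$ (Proposition~\ref{prop:common}).
\item If $x\le\frac12$, the earlier neighbors of node $t$ span a graph whose 2-core has $k$ or more nodes with probability $O(t^{-kx})$ (Proposition~\ref{prop:core}).
\end{itemize}
The second estimate is the main simplification. With $k=2q$, $2q+1$ and $2q+2$, it bounds, respectively, the creation of $q$-dimensional classes, the errors in our count of them, and their destruction.

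The method also gives an almost sure lower bound on the Betti numbers, which is stronger than the bound in probability in \cite{Siu}. One inequality stated there for $q=1$ is false, as Proposition~\ref{prop:false} shows. We prove a corrected version of that inequality, and we prove every other assertion as stated.

\subsection{Intuition}

Let $x\le\frac12$, and consider a node $u$ in the 2-core of the neighborhood of $t$. The edge from $t$ to $u$ costs $u^{x-1}t^{-x}$. Two more edges at $u$ contribute a factor of at most $u^{-2x}$. Since $\sum_u u^{-1-x}$ converges, each node of the core costs $t^{-x}$ in total, whatever the shape of the core. So there is no need to classify cycles or to optimize over subgraphs.

\subsection{Paper Outline}

Section~\ref{sec:lit} credits earlier work. Sections~\ref{sec:setup} and~\ref{sec:main} give the model and the theorems. Section~\ref{sec:prelim} collects preliminary facts. The two estimates above are proved in Section~\ref{sec:inter}, and the theorems in Section~\ref{sec:proofs}. Section~\ref{sec:facts} proves the two probabilistic preliminaries, and Section~\ref{sec:future} lists open questions.

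\section{Literature Review}\label{sec:lit}

The closest works are \cite{Siu} and \cite{SSYH}, and we keep their overall plan. From \cite{SSYH} we take the idea of following homology node by node through links, and of creating classes by coning off an octahedral sphere. From \cite{Siu} we take the use of common neighbors to build that sphere and to prove homotopy-connectedness, and the passage to the infinite complex through injectivity. The reduction to the 2-core appears to be new in this problem.

On the probabilistic side, martingales built from ratios of Gamma functions of the degrees go back to M\'ori \cite{Mori}. Lemma~\ref{lem:edges} is the upper bound in Lemma~3.1 of the arXiv version of \cite{GS}. We prove it with the rising-factorial recursion that Bollob\'as and Riordan \cite{BR} used for a related model. Das and Ghosh \cite{DG} counted the common neighbors of two nodes, in a variant of the model, with martingales and the conditional Borel--Cantelli lemma. Proposition~\ref{prop:common} follows the same route. Triangle counts were recently studied in detail in \cite{DT}.

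On the topological side, it is known that a clique complex needs $2j+2$ nodes to carry $j$-dimensional homology \cite{Gal,Kahle}. The criterion in Lemma~\ref{lem:conn} is due to Chudnovsky \cite{Chud} and, for homology, to Meshulam \cite{Mesh}. Barmak \cite{Barmak} extended it to all simplicial complexes with the nerve lemma, and \cite{BF} refines his result. For clique complexes it is enough to attach one cone at a time, a technique familiar from the study of independence complexes \cite{Eng}. We include proofs of both facts.

\section{Setup}\label{sec:setup}

\begin{definition}[Affine Preferential Attachment Graphs]
Fix an integer $m\ge1$ and a real number $\delta>-m$. The graph $G_2$ consists of nodes $1$ and $2$, joined by $m$ edges. For $t\ge3$, we obtain $G_t$ from $G_{t-1}$ by adding node $t$ and drawing $m$ edges from it, one at a time. Each edge goes to a node $v<t$, chosen with probability proportional to $\delta$ plus the current degree of $v$. Let $G_\infty=\bigcup_t G_t$.
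\end{definition}

\begin{definition}[Preferential Attachment Clique Complexes]
For $2\le T\le\infty$, the simplices of $X_T$ are the nonempty finite sets of pairwise adjacent nodes of $G_T$.
\end{definition}

These are the objects $G(T,\delta,m)$ and $X(T,\delta,m)$ of \cite{Siu}. Put
\[
x=\frac{m+\delta}{2m+\delta}=1-\frac1{2+\delta/m},\qquad y=\min(x,\tfrac12),\qquad g_k(T)=\sum_{t=1}^T t^{-kx}.
\]
Thus $g_k(T)$ has order $T^{1-kx}$ if $kx<1$, and order $\log T$ if $kx=1$.

Homology has coefficients in an arbitrary fixed field, and $\beta_q=\dim H_q$. Rational coefficients give the ranks of the integral homology groups. A space is \emph{$q$-homotopy-connected} if it is nonempty and, for $0\le r\le q$, every map from the $r$-sphere into it is null-homotopic. For $q=-1$ this just means nonempty. The letters $c$ and $C$ denote positive constants that depend only on $m$, $\delta$ and their subscripts.

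\section{Main Results}\label{sec:main}

The first theorem concerns the finite complexes.

\begin{theorem}\label{thm:betti}
Let $q\ge1$, $m\ge2q$, $x\le\frac1{2q}$ and $\omega(T)\to\infty$. With probability tending to $1$,
\begin{align*}
&\frac1{\omega(T)}\le\frac{\beta_q(X_T)}{g_{2q}(T)}\le\omega(T)&&\text{if }q\ge2,\\
&0\le(m-1)T-\beta_1(X_T)\le\omega(T)\,T^{1-2x}\log T&&\text{if }q=1,\ x<\tfrac12,\\
&0\le(m-1)T-\beta_1(X_T)\le\omega(T)(\log T)^3&&\text{if }q=1,\ x=\tfrac12.
\end{align*}
Moreover, if $q\ge2$, then $\liminf_T\beta_q(X_T)/g_{2q}(T)>0$ almost surely.
\end{theorem}

The other two concern the infinite complex.

\begin{theorem}\label{thm:conn}
Let $q\ge1$, $m\ge2q+2$ and $x\le\frac1{2q+2}$. Almost surely, $X_\infty$ is $q$-homotopy-connected.
\end{theorem}

\begin{theorem}\label{thm:inf}
Let $q\ge1$, $m\ge2q$ and $x>\frac1{2q+2}$. If $x\le\frac1{2q}$, then $\beta_q(X_\infty)=\infty$ almost surely. If $x>\frac1{2q}$ and $q\ge2$, then $\beta_q(X_\infty)<\infty$ almost surely.
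\end{theorem}

For $q=1$ and $x<\frac12$, the error term stated in \cite{Siu} is $\omega(T)\log T$, without the factor $T^{1-2x}$. That factor cannot be omitted.

\begin{proposition}\label{prop:false}
If $m\ge2$ and $x<\frac12$, then almost surely
\[
\liminf_{T\to\infty}\frac{(m-1)T-\beta_1(X_T)}{T^{1-2x}}>0.
\]
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

Besides martingale convergence and the Mayer--Vietoris sequence, we use three textbook facts.
\begin{itemize}
\item \emph{L\'evy's Borel--Cantelli lemma} \cite[\S12.15]{Williams}. Let the events $B_t$ be adapted to a filtration $(\mathcal G_t)$, and let $p_t=P(B_t\mid\mathcal G_{t-1})$. Almost surely on $\{\sum p_t=\infty\}$, we have $\sum_{t\le T}\mathbf 1_{B_t}\big/\sum_{t\le T}p_t\to1$.
\item \emph{Kronecker's lemma} \cite[\S12.7]{Williams}. If $0<b_t\uparrow\infty$ and $\sum a_t/b_t$ converges, then $\sum_{t\le T}a_t=o(b_T)$.
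\item \emph{The gluing lemma} \cite[Lemma 10.3]{Bjorner}. If two subcomplexes are $q$-homotopy-connected and their intersection is $(q-1)$-homotopy-connected, then their union is $q$-homotopy-connected. This is clear for $q=0$. For $q\ge1$ it follows from the theorems of van Kampen, Mayer--Vietoris and Hurewicz.
\end{itemize}

\subsection{Degrees and Edges}

Let $d_t(v)$ be the degree of $v$ in $G_t$. The next two lemmas are proved in Section~\ref{sec:facts}.

\begin{lemma}\label{lem:degree}
Almost surely, for every node $v$, the ratio $(d_{t-1}(v)+\delta)/t^{1-x}$ is bounded away from $0$ over all $t>\max(v,2)$.
\end{lemma}

\begin{lemma}\label{lem:edges}
Let $(u_1,v_1),\dots,(u_r,v_r)$ be pairs of nodes with $u_i<v_i$, where repetitions are allowed. The probability that $G_\infty$ has $r$ distinct edges, the $i$-th of which joins $u_i$ and $v_i$, is at most
\[
C_r\prod_{i=1}^r u_i^{x-1}v_i^{-x}.
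\]
\end{lemma}

\subsection{Homology of Clique Complexes}

Let $v$ be a node of a clique complex $Y$. Its \emph{link} $L$ is the subcomplex induced on the neighbors of $v$, and its \emph{star} is the cone over $L$ with apex $v$. The complex $Y$ is the union of $Y-v$ and this star, and the two meet in $L$. For $j\ge1$, Mayer--Vietoris therefore gives the exact sequence
\begin{equation}\label{eq:mv}
H_j(L)\to H_j(Y-v)\to H_j(Y)\to\tilde H_{j-1}(L)\to\tilde H_{j-1}(Y-v).
\end{equation}

\begin{definition}[Core]
The \emph{core} (or 2-core) of a finite clique complex is its largest induced subcomplex in which every node has at least two neighbors. It may be empty. It is obtained by repeatedly deleting nodes that have at most one neighbor.
\end{definition}

\begin{lemma}\label{lem:core}
Let $K$ be the core of a finite clique complex $Y$, and let $j\ge1$. The inclusion induces an isomorphism $H_j(K)\to H_j(Y)$. If $K$ has at most $2j+1$ nodes, both groups vanish.
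\end{lemma}

\begin{proof}
The link of a node with at most one neighbor is empty or a point. By \eqref{eq:mv}, deleting such a node preserves $H_j$.

It remains to show that $\tilde H_j=0$ for every clique complex with at most $2j+1$ nodes and every $j\ge0$. We induct on the number of nodes. The claim is clear if the complex is empty or a simplex. Otherwise $j\ge1$, and some node $v$ is not adjacent to some other node. The link of $v$ then has at most $2j-1$ nodes. By induction, the two groups on either side of the middle term of \eqref{eq:mv} vanish, and hence so does the middle term.
\end{proof}

\subsection{A Criterion for Homotopy-Connectedness}

\begin{lemma}\label{lem:conn}
Let $q\ge-1$, and let $Y$ be a clique complex on countably many nodes. Suppose that every set of at most $2q+2$ nodes has a common neighbor. (For the empty set, this means $Y\ne\emptyset$.) Then $Y$ is $q$-homotopy-connected.
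\end{lemma}

\begin{proof}
We induct on $q$, the case $q=-1$ being trivial. Fix a node $v$. Its star $Y_0$ is a contractible induced subcomplex. List the remaining nodes as $w_1,w_2,\dots$, and let $Y_i$ be induced on the nodes of $Y_0$ together with $w_1,\dots,w_i$. Then $Y_i$ is obtained from $Y_{i-1}$ by attaching a cone over the link $L$ of $w_i$ in $Y_i$.

Take at most $2q$ nodes of $L$. Together with $v$ and $w_i$, they have a common neighbor $z$. This node lies in $Y_0$ and is adjacent to $w_i$, so it lies in $L$. Hence $L$ is $(q-1)$-homotopy-connected by induction. The gluing lemma now shows, successively, that every $Y_i$ is $q$-homotopy-connected. By compactness, every map from a sphere into $Y$ lands in some $Y_i$.
\end{proof}

\section{Proof Synopsis and Two Intermediate Results}\label{sec:inter}

The first proposition supplies common neighbors. They fill in spheres for Theorem~\ref{thm:conn}, and they create homology classes for the lower bound in Theorem~\ref{thm:betti}. The second proposition shows that large cores are rare. It gives the upper bound and controls the classes that are lost.

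For a finite nonempty set $S$ of nodes, let $A_S(T)$ be the number of common neighbors $t$ of $S$ with $\max S<t\le T$.

\begin{proposition}\label{prop:common}
Let $1\le k\le m$ and $kx\le1$. Almost surely, every set $S$ of $k$ nodes satisfies
\[
\liminf_{T\to\infty}A_S(T)/g_k(T)>0.
\]
In particular, every set of at most $k$ nodes has infinitely many common neighbors.
\end{proposition}

\begin{proof}
There are countably many sets, so we may fix $S=\{v_1,\dots,v_k\}$. For $t>\max(S\cup\{2\})$, let $B_t$ be the event that the $i$-th edge of $t$ goes to $v_i$ for $i=1,\dots,k$. The normalizing constant for each edge of $t$ is at most $(2m+\delta)t$. So the conditional probability of $B_t$, given the process up to $G_{t-1}$, satisfies
\[
p_t\ge\prod_{i=1}^k\frac{d_{t-1}(v_i)+\delta}{(2m+\delta)t}\ge\eta\,t^{-kx}.
\]
Here $\eta$ is random and does not depend on $t$, and $\eta>0$ almost surely by Lemma~\ref{lem:degree}. Since $kx\le1$, we have $\sum p_t=\infty$. L\'evy's lemma gives $\liminf A_S(T)/g_k(T)\ge\eta$.
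\end{proof}

For $t\ge3$, let $L_t$ be the link of $t$ in $X_t$. It has at most $m$ nodes. Let $\kappa_t$ be the number of nodes in its core.

\begin{proposition}\label{prop:core}
For all $k\ge1$ and $t\ge3$, we have $P(\kappa_t\ge k)\le Ct^{-ky}$.
\end{proposition}

\begin{proof}
Since $y\le x$ and $y\le\frac12$, any two nodes $u<v$ satisfy
\[
u^{x-1}v^{-x}=u^{-1}(u/v)^x\le u^{y-1}v^{-y}\le(uv)^{-y}.
\]
Suppose $\kappa_t=j$, where $k\le j\le m$. Then there are nodes $u_1<\dots<u_j<t$, all adjacent to $t$, and a simple graph $\Lambda$ on $\{1,\dots,j\}$ of minimum degree at least $2$, such that $u_i$ and $u_l$ are adjacent for every edge $il$ of $\Lambda$. For fixed $u_1,\dots,u_j$ and $\Lambda$, Lemma~\ref{lem:edges} bounds the probability of this event by
\[
C\prod_{i=1}^j u_i^{y-1}t^{-y}\prod_{il\in\Lambda}(u_iu_l)^{-y}\le Ct^{-jy}\prod_{i=1}^j u_i^{-1-y}.
\]
Now sum over the $u_i$, using $\sum_u u^{-1-y}<\infty$, and over the finitely many choices of $j$ and $\Lambda$.
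\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Proposition~\ref{prop:common} with $k=2q+2$ verifies the hypothesis of Lemma~\ref{lem:conn}.
\end{proof}

For the remaining results, fix $q\ge1$ and put $\Delta_t=\beta_q(X_t)-\beta_q(X_{t-1})$. Then $\beta_q(X_T)=\sum_{t=3}^T\Delta_t$, and \eqref{eq:mv} gives
\begin{equation}\label{eq:delta}
\Delta_t=\dim\ker\big(\tilde H_{q-1}(L_t)\to\tilde H_{q-1}(X_{t-1})\big)-\rk\big(H_q(L_t)\to H_q(X_{t-1})\big).
\end{equation}
As $L_t$ has at most $2^m$ simplices, $|\Delta_t|\le2^m$. Let $N_k(T)$ count the nodes $3\le t\le T$ with $\kappa_t\ge k$. If $q\ge2$ and $\kappa_t<2q$, then $H_{q-1}(L_t)=0$ by Lemma~\ref{lem:core}, so $\Delta_t\le0$. Hence, for every value of $x$,
\begin{equation}\label{eq:upper}
\beta_q(X_T)\le2^mN_{2q}(T)\qquad\text{if }q\ge2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:betti} for $q\ge2$]
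Here $y=x$, so $E[N_{2q}(T)]\le Cg_{2q}(T)$ by Proposition~\ref{prop:core}. The upper bound follows from \eqref{eq:upper} and Markov's inequality.

For the lower bound, we work on the almost sure event of Proposition~\ref{prop:common} with $k=2q$. We first find an induced \emph{octahedral sphere} $S$ in $X_\infty$. This is a set of $q$ disjoint pairs of nodes, in which two nodes are adjacent exactly when they belong to different pairs. It spans a $(q-1)$-sphere. Suppose that $j<q$ pairs have been chosen, possibly none. Their nodes have infinitely many common neighbors. Among any $m+2$ of these, the latest is adjacent to at most $m$ of the others. So two of them are nonadjacent, and they form the next pair.

Consider a node $t$ with $\kappa_t\le2q$. Then $H_q(L_t)=0$ by Lemma~\ref{lem:core}, so $\Delta_t\ge0$. Suppose in addition that $t$ is one of the common neighbors counted by $A_S$, other than the first one, which we call $s$. Every node of $S$ has $2q-2\ge2$ neighbors in $S$, so the core of $L_t$ contains $S$. Since $\kappa_t\le2q$, it equals $S$. By Lemma~\ref{lem:core}, $H_{q-1}(L_t)$ is one-dimensional and is generated by the sphere $S$. This sphere bounds in $X_{t-1}$, because it lies in the star of $s$. So $\Delta_t=1$ by \eqref{eq:delta}. Using $\Delta_t\ge-2^m$ for the nodes with $\kappa_t>2q$, we obtain
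\begin{equation}\label{eq:lower}
\beta_q(X_T)\ge A_S(T)-1-(2^m+1)N_{2q+1}(T).
\end{equation}

Since $g_{2q}(t)\ge t^{1-2qx}$, Proposition~\ref{prop:core} gives
\[
E\sum_{t\ge3}\frac{\mathbf 1[\kappa_t\ge2q+1]}{g_{2q}(t)}\le C\sum_{t\ge3}t^{-1-x}<\infty.
\]
By Kronecker's lemma, $N_{2q+1}(T)=o(g_{2q}(T))$ almost surely. Now \eqref{eq:lower} and Proposition~\ref{prop:common} show that $\liminf\beta_q(X_T)/g_{2q}(T)>0$ almost surely. This implies the lower bound $1/\omega(T)$ with probability tending to $1$.
\end{proof}

\begin{remark}
Taking means in \eqref{eq:upper}, and applying Fatou's lemma to the lower bound, shows that $E[\beta_q(X_T)]$ has order $g_{2q}(T)$. This recovers the growth rates in the main theorem of \cite{SSYH}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:betti} for $q=1$ and of Proposition~\ref{prop:false}]
The complex $X_{t-1}$ is connected, so the first term of \eqref{eq:delta} is the number of components of $L_t$ minus one. Call $t$ \emph{bad} if it sends two edges to the same node or to two adjacent nodes. If $t$ is not bad, then $L_t$ consists of $m$ isolated nodes and $\Delta_t=m-1$. If $t$ is bad, then $-2^m\le\Delta_t\le m-2$. Writing $D(T)$ for the number of bad nodes $3\le t\le T$, we get
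\begin{equation}\label{eq:dimone}
D(T)\le(m-1)T-\beta_1(X_T)\le C(1+D(T)).
\end{equation}
By Lemma~\ref{lem:edges},
\[
P(t\text{ is bad})\le Ct^{-2x}\Big(\sum_{u<t}u^{2x-2}+\sum_{u<v<t}u^{2x-2}v^{-1}\Big)\le
\begin{cases}
Ct^{-2x}\log t&\text{if }x<\frac12,\\
Ct^{-1}(\log t)^2&\text{if }x=\frac12.
\end{cases}
\]
So $E[D(T)]$ is at most $CT^{1-2x}\log T$ or $C(\log T)^3$, respectively. Markov's inequality proves the theorem.

Nodes $1$ and $2$ are adjacent, so each of their common neighbors is bad. Thus $D(T)\ge A_{\{1,2\}}(T)$, and Proposition~\ref{prop:false} follows from \eqref{eq:dimone} and Proposition~\ref{prop:common} with $k=2$.
\end{proof}

\begin{remark}
Both bounds on $E[D(T)]$ have the right order. The last node of any triangle is bad, and each node is last in boundedly many triangles. The mean number of triangles has order $T^{1-2x}\log T$ for $x<\frac12$ and $(\log T)^3$ for $x=\frac12$; see \cite{GS} or \cite[Theorem 1.1]{DT}.
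\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
We have $(2q+2)y>1$. By Proposition~\ref{prop:core} and the first Borel--Cantelli lemma, almost surely $\kappa_t\le2q+1$ for all large $t$. For such $t$, Lemma~\ref{lem:core} gives $H_q(L_t)=0$, so $H_q(X_{t-1})\to H_q(X_t)$ is injective by \eqref{eq:mv}. Every chain of $X_\infty$ lies in some $X_T$. Hence $H_q(X_\infty)$ is the increasing union of the spaces $H_q(X_T)$ for large $T$, and
\[
\beta_q(X_\infty)=\lim_{T\to\infty}\beta_q(X_T)\qquad\text{almost surely.}
\]
If $x\le\frac1{2q}$, then $\beta_q(X_T)\to\infty$ in probability by Theorem~\ref{thm:betti}, so the limit is infinite. If $x>\frac1{2q}$ and $q\ge2$, then $2qy>1$. By Proposition~\ref{prop:core} and Borel--Cantelli, $N_{2q}(T)$ is almost surely bounded, so the limit is finite by \eqref{eq:upper}.
\end{proof}

\section{Proofs of Preliminary Facts}\label{sec:facts}

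Call the drawing of a random edge a \emph{step}. Number the steps $n=1,2,\dots$, so that step $n$ belongs to node $t(n)=2+\lceil n/m\rceil$. Let $\mathcal F_n$ be generated by the steps before $n$. For every node $v$, put
\[
W_v(n)=m+\delta+\#\{\text{steps before $n$ that chose }v\}.
\]
Given $\mathcal F_n$, step $n$ chooses $v<t(n)$ with probability $W_v(n)/Z_n$, where
\[
Z_n=\sum_{v<t(n)}W_v(n)=(m+\delta)(t(n)-1)+n-1=(2m+\delta)t(n)+O(1).
\]
Each node has $m$ steps, and $m/(2m+\delta)=1-x$. Therefore
\begin{equation}\label{eq:Z}
Z_n\ge c\,t(n),\qquad\sum_{n:\,u<t(n)\le v}\frac1{Z_n}=(1-x)\log\frac vu+O(1),
\end{equation}
uniformly in $1\le u\le v$.

For $w>0$ and $a>-w$, write $(w)_a=\Gamma(w+a)/\Gamma(w)$, so that $(w+1)_a=(1+a/w)(w)_a$. Let $a=(a_v)$ be a finitely supported real vector with entries greater than $-(m+\delta)$, and put $\Phi_a(n)=\prod_v(W_v(n))_{a_v}$. Choosing $v$ at step $n$ multiplies $\Phi_a$ by $1+a_v/W_v(n)$. Averaging over $v$ gives the identity behind both lemmas:
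\begin{equation}\label{eq:identity}
E[\Phi_a(n+1)\mid\mathcal F_n]=\Phi_a(n)\Big(1+\frac1{Z_n}\sum_{v<t(n)}a_v\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Fix $v$, and let $b=(m+\delta)/2$. By \eqref{eq:identity} and the inequality $1-z\le e^{-z}$,
\[
M_n=(W_v(n))_{-b}\,\exp\Big(b\sum_{j<n,\ t(j)>v}\frac1{Z_j}\Big)
\]
is a positive supermartingale. It therefore converges, and so it is almost surely bounded. By Stirling's formula, $(w)_{-b}\ge cw^{-b}$ for $w\ge2b$. If $n$ is the first step of a node $t>v$, then $W_v(n)=d_{t-1}(v)+\delta$, and \eqref{eq:Z} gives
\[
M_n\ge c_v\Big(\frac{t^{1-x}}{d_{t-1}(v)+\delta}\Big)^{b}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
Pairs equal to $(1,2)$ can be dropped at the cost of a constant factor. By a union bound with at most $m^r$ terms, we may fix distinct steps $n_1,\dots,n_r$ with $t(n_i)=v_i$. It then suffices to bound the probability $p$ that step $n_i$ chooses $u_i$ for every $i$.

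Let $a_u(n)$ be the number of indices $i$ with $u_i=u$ and $n_i\ge n$. Define
\[
R_n=\mathbf 1[\text{step $n_i$ chose $u_i$ whenever }n_i<n]\;\Phi_{a(n)}(n).
\]
Then $R_1$ is a constant at most $C_r$, and $E[R_n]=p$ for $n>\max_i n_i$. There are two kinds of steps.
\begin{itemize}
\item If $n=n_i$, then $R_{n+1}=0$ unless the step chooses $u_i$, and $a_{u_i}$ drops by one. Since $w\,(w+1)_{a-1}=(w)_a$, we get $E[R_{n+1}\mid\mathcal F_n]=R_n/Z_n$.
\item For any other $n$, we have $a(n+1)=a(n)$, and \eqref{eq:identity} gives
\[
E[R_{n+1}\mid\mathcal F_n]\le R_n\exp\big(\#\{i:u_i<t(n)\le v_i\}/Z_n\big).
\]
\end{itemize}
Taking expectations, multiplying over the steps and using \eqref{eq:Z}, we conclude that
\[
p\le C_r\prod_{i=1}^r\frac1{Z_{n_i}}\exp\Big(\sum_{n:\,u_i<t(n)\le v_i}\frac1{Z_n}\Big)\le C_r\prod_{i=1}^r\frac1{v_i}\Big(\frac{v_i}{u_i}\Big)^{1-x}=C_r\prod_{i=1}^r u_i^{x-1}v_i^{-x}.\qedhere
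\]
\end{proof}

\section{Future Directions}\label{sec:future}

It is conjectured in \cite{Siu} that the mean-normalized Betti numbers converge in distribution to a power law. In the setting of Theorem~\ref{thm:betti} with $q\ge2$, our proof shows that the nodes with $\kappa_t\ne2q$ contribute only $o(g_{2q}(T))$. The conjecture is therefore a question about the nodes whose cores have exactly $2q$ nodes.

Our arguments use the attachment rule only through Lemma~\ref{lem:degree}, Lemma~\ref{lem:edges}, the lower bound on $p_t$ and the bound $m$ on the number of earlier neighbors. It would be interesting to know what survives when the number of edges per node is random and unbounded.

\end{document}
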